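\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Coincidence of invariant measures]{The coincidence of invariant measures for linear mod one transformations with slopes of either sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of maps $x\mapsto\beta x+\alpha \pmod 1$, with $|\beta|>1$ and $\alpha$ arbitrary, that have the same absolutely continuous invariant probability measure. If the slopes are non-integers of different moduli, then up to symmetry the pair belongs to a quadratic family, to one of two families indexed by cubic Pisot numbers, or to one sporadic triple built from the plastic number. This extends the classifications of Brown--Yin, Huang--Wang, Huang--Liao--Sun and Ding--Peng--Sun.
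\end{abstract}

\maketitle

\section{Introduction}

For real numbers $\alpha,\beta$ with $|\beta|>1$, consider the \emph{linear mod one transformation}
$$T_{\beta,\alpha}:[0,1)\to[0,1),\qquad T_{\beta,\alpha}(x)=\beta x+\alpha\pmod 1.$$
It preserves exactly one absolutely continuous probability measure $\nu_{\beta,\alpha}$, and this is Lebesgue measure precisely when $\beta$ is an integer (see \eqref{eq:series} below). For $\beta>1$, the measure $\nu_{\beta,0}$ is the \emph{R\'enyi--Parry measure} \cite{Renyi,Parry60}.

Bertrand-Mathis \cite{BM} conjectured an answer to the question of when two R\'enyi--Parry measures agree, and the same question came up in the work of Hochman and Shmerkin \cite{HS} on measure rigidity. It was answered by Brown and Yin and again by Huang and Wang.

\begin{Theorem}[\cite{BY,HW}]
Let $1<\beta_1<\beta_2$ be non-integers. Then $\nu_{\beta_1,0}=\nu_{\beta_2,0}$ if and only if $\beta_2=\beta_1+1$ and $\beta_1^2=k\beta_1+l$ for some integers $1\le l\le k$.
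\end{Theorem}

The condition on $\beta_1$ says that $\beta_1$ and $\beta_1+1$ are both quadratic Pisot numbers. (A \emph{Pisot number} is a real algebraic integer $\theta>1$ whose other conjugates lie in the open unit disc.) Huang, Liao and Sun \cite{HLS} showed that the same condition characterizes $\nu_{-\beta_1,0}=\nu_{-\beta_2,0}$. Ding, Peng and Sun \cite{DPS} settled the case of two positive slopes with arbitrary translations: the slopes are then quadratic and differ by $1$ or $2$. For alternate bases see \cite{DL}, and for singular common invariant measures see \cite{Zhao}. These results do not treat slopes of opposite signs, or negative slopes with arbitrary translations.

\begin{Question}
Which pairs of linear mod one transformations have the same absolutely continuous invariant probability measure?
\end{Question}

We answer this in full. The \emph{mirror image} of $T_{\beta,\alpha}$ is its conjugate $T_{\beta,-\alpha-\beta}$ under $x\mapsto 1-x$. Taking the mirror images of both maps preserves a coincidence. We write $\{x\}$ for the fractional part and $\equiv$ for congruence modulo $1$.

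\begin{theorem}\label{main}
Two different linear mod one transformations with non-integer slopes have the same absolutely continuous invariant probability measure if and only if they, or their mirror images, satisfy one of the following conditions.
\begin{enumerate}
\item[(i)] The maps are $T=T_{\beta,p}$ and $T_{-\beta,q}$, where $\beta>1$, $p\in[0,1)$, $q=\{p+\beta\}$, and for every $n\ge1$
$$T^np=T^nq\qquad\text{or}\qquad T^np+T^nq\equiv p+q.$$
\item[(ii)] There are $\theta>1$, $p\in[0,1)$ and $q=\{p+\theta\}$ with $\theta(q-p)\in\Z$ such that both maps occur in the list
$$\begin{array}{ll}
T_{\theta,p},\ T_{-\theta,q};&\\
T_{\theta+1,p},\ T_{-\theta-1,q}&\text{if }(\theta+1)p\in\Z;\\
T_{\theta-1,p},\ T_{-\theta+1,q}&\text{if }(\theta-1)q\in\Z\text{ and }\theta>2.
\end{array}$$
\item[(iii)] There is $\theta$ such that $\theta$ and $\theta+1$ are both cubic Pisot numbers, and the maps are
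$$T_{\theta,v}\text{ and }T_{-\theta-1,u},\qquad\text{or}\qquad T_{-\theta,u}\text{ and }T_{\theta+1,v}\text{ with }u+v<1.$$
Here $u=\theta'\theta''$ and $v=(\theta'+1)(\theta''+1)$, where $\theta',\theta''$ are the other conjugates of $\theta$.
\item[(iv)] Both maps are among
$$T_{\rho,\rho^{-3}},\qquad T_{-\rho^2,\rho^{-1}},\qquad T_{-\rho^3,\rho^{-1}},$$
where $\rho=1.3247\ldots$ is the plastic number, the real root of $x^3=x+1$.
\end{enumerate}
As a function on $\R/\Z$, the common density is invariant under $x\mapsto p+q-x$ in case {\rm(i)}, has two jumps in case {\rm(ii)}, and has three jumps in cases {\rm(iii)} and {\rm(iv)}.
\end{theorem}

The coincidences found in \cite{BY,HW,HLS,DPS} all belong to (ii). Both families in (iii) are infinite. Indeed, for each integer $m\ge2$ the largest root $\theta$ of $x(x+1)(x-m)=1$ qualifies, with $u=1/\theta$ and $v=1/(\theta+1)$, by Lemma \ref{lem:pisot}.

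As in \cite{HW,DPS}, the proof studies the jumps of the common density $h$. For negative slopes their signs alternate along orbits. We deal with this by a maximum principle for the jumps of $\log h$. The first corollary can be read off from the theorem.

\begin{corollary}
Suppose that $\nu_{\beta_1,\alpha_1}=\nu_{\beta_2,\alpha_2}$, where $\beta_1,\beta_2$ are non-integers and $|\beta_1|<|\beta_2|$. Then both slopes are algebraic integers of degree $2$ or $3$. Moreover $|\beta_2|-|\beta_1|\in\{1,2\}$, unless $(\beta_1,\beta_2)$ is $(\rho,-\rho^2)$ or $(-\rho^2,-\rho^3)$.
\end{corollary}

The second corollary returns to R\'enyi--Parry measures.

\begin{corollary}
Let $\beta>1$ be a non-integer. Then $\nu_{\beta,0}$ is preserved by a linear mod one transformation other than $T_{\beta,0}$ if and only if $\beta$ is a quadratic Pisot number.
\end{corollary}
\begin{proof}
Put $q=\{\beta\}$. The condition $T_{\beta,0}(q)\in\{0,q\}$ says that $\beta$ is a quadratic integer with conjugate $-q$ or $1-q$, that is, a quadratic Pisot number. It implies (i) with $p=0$.

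Conversely, no map of positive slope in (iii) or (iv) fixes $0$, and neither does its mirror image. So a coincidence involving $T_{\beta,0}$ is of type (i) or (ii). On the circle, Parry's density \cite{Parry60} jumps up only at $0$, and it jumps down at every non-zero point of the orbit of $q$. In cases (i) and (ii) it therefore jumps down only once, so $T_{\beta,0}(q)\in\{0,q\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We identify $[0,1)$ with the circle $\T=\R/\Z$. A linear mod one transformation $F$ of slope $\eps s$, with $s>1$ and $\eps=\pm1$, can be written as
$$F(x)\equiv p+sx\quad(\eps=1),\qquad\text{or}\qquad F(x)\equiv p+s(1-x)\quad(\eps=-1),$$
with $p\in[0,1)$. We call $F$ \emph{increasing} or \emph{decreasing} accordingly, and use the same formula at $x=1$. The images of the two endpoints are $p$ and $q=\{p+s\}$. We call them the \emph{heads} of $F$, and call the other points of $\T$ \emph{ordinary}. All preimages of an ordinary point lie in $(0,1)$.

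We use the following standard facts about piecewise linear expanding maps; see \cite{LY} and \cite[Chapters 5 and 8]{BG}. An invariant density exists. Every invariant density $h$ has a version of bounded variation, its support $K$ is a finite union of intervals, and $h$ is bounded away from $0$ almost everywhere on $K$.

Regard $K$ as a closed subset of $\T$. A component of $K$ without $0$ in its interior is mapped into a longer component. Hence $0$ is interior to $K$, and $b:=h(1-)>0$.

Let $J$ be the distributional derivative of $h$ on $\T$, a signed measure of total mass $0$. For smooth $\phi$ on $\T$, invariance gives $\int\phi'h=\eps s^{-1}\int_0^1(\phi\circ F)'h$. Integrating by parts and using $h(0+)=b+J(\{0\})$, we get
\begin{equation}\label{eq:jump}
sJ=b(\delta_p-\delta_q)+\eps F_*J.
\end{equation}
Since $F_*$ does not increase the total variation norm, the only solution is
\begin{equation}\label{eq:series}
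J=b\sum_{n\ge0}\eps^ns^{-n-1}\big(\delta_{F^np}-\delta_{F^nq}\big).
\end{equation}
For $\eps=1$ this is Parry's formula \cite{Parry64}, and \eqref{eq:jump} is the balance equation of \cite[Proposition 2.1]{DPS}. The function $h$ is determined by $b$ and $J$. So the invariant density is unique up to a factor, and it is constant exactly when $s\in\Z$. Moreover, \emph{two maps have the same measure if and only if they satisfy \eqref{eq:jump} with the same $J$ and the same $b>0$}.

From now on all slopes are non-integers. We begin with sufficiency, for which we restate the arithmetic condition in (iii).

\begin{lemma}\label{lem:pisot}
Let $\theta>1$. There exist $u,v\in(0,1)$ with
\begin{equation}\label{eq:uv}
\theta u\in\Z,\qquad(\theta+1)v\in\Z,\qquad u-v\equiv\theta
\end{equation}
if and only if $\theta$ and $\theta+1$ are cubic Pisot numbers. In that case $u,v$ are the numbers in Theorem \ref{main}{\rm(iii)}.
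\end{lemma}
\begin{proof}
The monic quadratic with $g(0)=u$ and $g(-1)=v$ is $g(x)=x^2+(1+u-v)x+u$. Condition \eqref{eq:uv} is equivalent to $f(x):=(x-\theta)g(x)\in\Z[x]$. If $u,v\in(0,1)$, then real roots of $g$ lie in $(-1,0)$, and non-real roots satisfy $|z|^2=u$ and $|z+1|^2=v$. In both cases $0<|z|<1$ and $|z+1|<1$. Thus $f$ is irreducible, and $\theta,\theta+1$ are Pisot numbers. For the converse, take for $f$ the minimal polynomial of $\theta$. Its other roots satisfy $|z|<1$ and $|z+1|<1$, so $g(0),g(-1)\in(0,1)$.
\end{proof}

\begin{proposition}\label{prop:suff}
In each case of Theorem \ref{main} the measures coincide, and the density is as described there.
\end{proposition}
\begin{proof}
(i) Let $\iota(x)\equiv p+q-x$. Every term of \eqref{eq:series} changes sign under $\iota_*$, so $h\circ\iota-h$ is constant and hence zero. Therefore $T_{-\beta,q}=\iota\circ T$ preserves $h$.

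(ii) Take $J=\delta_p-\delta_q$ and $b=\theta$. For $F=T_{\theta+k,p}$ with $k\in\Z$, equation \eqref{eq:jump} reads $F_*J=kJ$. This means that $k=0$ and $Fp=Fq$, or $k=1$ and $F$ fixes $p$ and $q$, or $k=-1$ and $F$ exchanges them. These are exactly the listed conditions. Since $\iota_*J=-J$, equation \eqref{eq:jump} holds for $\iota\circ F$ if and only if it holds for $F$.

(iii) Put $\tau=1/(\theta+1)$ and $J=\delta_p-(1-\tau)\delta_q-\tau\delta_y$, with $p,q,y$ chosen as follows.

The mirror images of the first pair have heads $p=1-u$ and $q=1-v$. Take $y=0$. By \eqref{eq:uv}, the increasing map acts by $p\mapsto q\mapsto y\mapsto p$ and the decreasing one by $p\mapsto y\mapsto q\mapsto p$. Both satisfy \eqref{eq:jump} with $b=\theta+\tau$.

The second pair has heads $p=v$ and $q=u$. Take $y=u+v$. The decreasing map sends $p$ to $y$ and fixes $q,y$. The increasing map sends $q$ to $y$ and fixes $p,y$. Both satisfy \eqref{eq:jump} with $b=\theta$.

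(iv) The first and third maps form the first pair in (iii) for $\theta=\rho$. For their mirror images we have just found $p=1-\rho^{-1}$, $q=\rho^{-2}$, $b=\rho^2$ and $J=\delta_p-\rho^{-2}\delta_q-\rho^{-3}\delta_0$. The mirror image of the second map is $p+\rho^2(1-x)$. It has heads $p$ and $0$, and acts by $p\mapsto q\mapsto0\mapsto0$. So it also satisfies \eqref{eq:jump}.
\end{proof}

We turn to necessity. Let $T\ne S$ have the same measure $\nu$, and let $B\le G$ be the moduli of their slopes. The letter $F$ stands for either map, and subscripts show which map an object belongs to. We first treat maps with the same heads and $B<G$. Next we deal with densities that vanish somewhere. We then establish the maximum principle and settle the case $B=G$. Finally we show that different heads occur only in case (iv).

Rescale $h$ so that $\|J\|=2$, and write $J(z)=J(\{z\})$. Put
$$P=\{z:J(z)>0\},\qquad Q=\{z:J(z)<0\},\qquad Z=P\cup Q.$$
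We call $w=|J|$ the \emph{weight}, so that $w(P)=w(Q)=1$. Passing to mirror images exchanges the roles of $P,p$ and $Q,q$. We say that $x$ \emph{feeds} $z$ if $Fx=z$ and $\eps J(x)J(z)>0$. By \eqref{eq:jump},
\begin{equation}\label{eq:feed}
s\,w(A)\le w(\{x: x\text{ feeds a point of }A\})\qquad\text{if }A\subset P\setminus\{p\}\text{ or }A\subset Q\setminus\{q\}.
\end{equation}
For increasing maps, part (i) of the next proposition is in \cite[Lemma 2.3]{DPS}.

\begin{proposition}\label{prop:weight}
{\rm(i)} The sets $P\setminus\{p\}$ and $Q\setminus\{q\}$ have weight at most $1/s$. In particular $p\in P$ and $q\in Q$.

{\rm(ii)} Let $y=Fq$ if $F$ is increasing and $y=Fp$ otherwise. Then $w(Q\setminus\{q,y\})\le s^{-2}$.

{\rm(iii)} We have $s-1\le b\le 1+s\,w(q)$.

{\rm(iv)} If $(p_T,q_T)\ne(p_S,q_S)$, then $(B-1)(G-1)\le1$, and hence $B<2$.
\end{proposition}
\begin{proof}
Part (i) follows from \eqref{eq:feed}, and (ii) follows from \eqref{eq:feed} and (i). For (iii), take norms in \eqref{eq:jump}, and evaluate \eqref{eq:jump} at $q$. For (iv), if for instance $q_T\ne q_S$, then $1-1/B\le w(q_T)\le1/G$ by (i).
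\end{proof}

\begin{proposition}\label{prop:same}
If $B<G$ and the maps have the same heads $p,q$, then Theorem \ref{main}{\rm(ii)} or {\rm(iii)} holds, up to mirror images.
\end{proposition}
\begin{proof}
Here $G-B$ is a positive integer, so $G>2$. Suppose that $Z$ is infinite. By \eqref{eq:series}, outside a finite set it consists of one or two disjoint tails of orbits of heads. Along a tail the weights form a geometric progression of ratio $1/s$, and two disjoint tails carry the same values $bs^{-n}$. So the small values of $w$ determine $s$, contrary to $B<G$. Hence $Z$ is finite.

If $Z=\{p,q\}$, then \eqref{eq:jump} reads $\eps F_*J=(s-b)J$, which forces $s-b\in\{0,\pm1\}$. The computation in Proposition \ref{prop:suff} then gives (ii) with $\theta=b$.

Now let $\#Z\ge3$. After mirroring we may assume that
$$\sigma:=w(P\setminus\{p\})\le\tau:=w(Q\setminus\{q\}),\qquad 0<\tau\le1/G<1/2.$$
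By \eqref{eq:feed}, under each map some head feeds a point of $Q\setminus\{q\}$. This head is $q$ for an increasing map and $p$ for a decreasing one.

For each ordinary $z\in Z$ choose a point feeding $z$ under $T$, and choose a head whenever possible. Exactly two points $d_1,d_2$ of $Z$ are not chosen. The chosen points have distinct ordinary images, so taking norms in \eqref{eq:jump} gives $2B\ge2b+2-2w(d_1)-2w(d_2)$. Since $b\ge G-1$,
$$w(d_1)+w(d_2)\ge G-B\ge1.$$
Ordinary points have weight less than $1/2$, and at least one head is chosen. So we may assume that $d_1$ is a head and $d_2$ is ordinary. It follows that $G=B+1$ and $b\ge B$.

If $T$ is increasing, then $d_1=p$ and \eqref{eq:feed} gives $B\sigma\le\sigma$. If $T$ is decreasing, then $d_1=q$, so $w(d_2)\ge\tau\ge B\sigma$. This forces $Q=\{d_1,d_2\}$, and no chosen point can feed $P\setminus\{p\}$. In both cases $P=\{p\}$.

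An increasing map $F$ must now send $p$ to a head. Otherwise $z=Fp$ satisfies $sJ(z)=1-w(Q\cap F^{-1}z)\ge0$, so $z\notin Z$ and $Fq=z$, which is false.

Suppose both maps are increasing. Subtracting the two equations \eqref{eq:jump} at $p$ gives $1=J(S^{-1}p)-J(T^{-1}p)$. As $Tq\ne p$, this forces $Sp=p\ne Tp$. Then $q=Tp\equiv Sp-p=0$, so $Tq=p$, a contradiction.

Thus one map is decreasing. Under it only $p$ can feed points of $Q$, so $Q=\{q,y\}$ with $w(y)=\tau$. If both maps are decreasing, then $Tp=Sp=y$ gives $p=0$, so $Tp=q$, again a contradiction. Two cases remain.

\emph{$T$ increasing and $S$ decreasing.} Here $Tq=Sp=y$ and $Tx+Sx\equiv p+q-x$. From $J(T^{-1}p)=B-b\le0$ we get $Tp\ne p$, so $Tp=q$. Hence $y=0$ and $Sq=p$. The relations $Tp=q$ and $Sq=p$ give \eqref{eq:uv} for $\theta=B$, $u=1-p$, $v=1-q$. So the maps are the mirror images of the first pair in (iii).

\emph{$T$ decreasing and $S$ increasing.} Here $Tp=Sq=y$ and $Tx+Sx\equiv p+q+x$. The equation for $T$ at $p$ is $B=b+w(T^{-1}p)$, so $b=B$ and neither $q$ nor $y$ is sent to $p$. By \eqref{eq:jump} they cannot be sent outside $Z$ either. The equation at $q$ becomes $B\tau=w(T^{-1}q)$. Since $\tau<B\tau<1$, we get $Tq=q$ and $Ty=y$. The equation for $S$ at $p$ gives $Sp=p$, so $y\equiv p+q$ and $p,q\ne0$. Thus \eqref{eq:uv} holds for $\theta=B$, $u=q$, $v=p$. Finally $Ty=Tp$ gives $B(y-p)\in\Z$, which excludes $y=p+q-1$. So $u+v<1$, and we have the second pair in (iii).
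\end{proof}

Next suppose that $K\ne\T$. The point $0$ cuts the longest component $K_0$ of $K$ into $A_0=[0,l_0]$ and $A_1=[1-l_1,1]$. Call $A_0$, $A_1$ and the other components of $K$ \emph{pieces}. The map $F$ sends each piece onto an arc $s$ times as long, and the union of these arcs is $K$. In particular $s\max(l_0,l_1)\le l_0+l_1$, so $s<2$.

There is one more piece than there are components. So one component $K_*$ is a union of two images, and every other component is the image of a single piece, on which $h\circ F=h/s$. Such a step preserves mass and increases length. Tracing these steps backwards, we find $i,j,m\ge0$ such that $K_*=F^{i+1}A_0\cup F^{j+1}A_1$ and the components of $K$ are
$$FA_0,\dots,F^iA_0,\quad FA_1,\dots,F^jA_1\quad(\text{\emph{light}}),\qquad K_*,FK_*,\dots,F^mK_*=K_0\quad(\text{\emph{heavy}}).$$
The heavy components are those of mass $\nu(K_0)$, so this distinction does not depend on $F$. Let $e_0=h(l_0-)$ and $e_1=h((1-l_1)+)$ be the values of $h$ at the right and left ends of $K_0$.

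\begin{proposition}\label{prop:gap}
If $K\ne\T$, then $B=G$ and the maps have the same heads. Moreover, either $l_0=l_1$ or there is no light component.
\end{proposition}
\begin{proof}
Assume first that $B<G$. The heavy components have lengths $|K_0|s^{-n}$, $0\le n\le m$, for both values of $s$. So $m=0$.

\emph{Suppose there is no light component.} For each map some end of $K_0$ is a head, since otherwise $s(e_0+e_1)\le e_0+e_1$. So $p$ is the left end or $q$ is the right end. Both heads lie in $K_0$, and therefore $G-1\le|K_0|$.

The arcs $TA_0,TA_1$ are shorter than $K_0$, so each contains exactly one of its ends. Suppose $Tl_0$ is an end. It is not $l_0$, because $Be_0\neq e_0$. So $T$ is decreasing and the other end is $T(1-l_1)$. Then neither end is a head of $T$, which is impossible. Likewise $T(1-l_1)$ is not an end. Thus both ends are heads of $T$, and $|K_0|=B-1<G-1$, a contradiction.

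\emph{Suppose there are light components}, and let $K_1$ be a shortest one. After mirroring, $K_1=TA_1=SA_0$, so $Bl_1=Gl_0$. The arc $TA_0$ is shorter than $K_1$. Hence
$$K_0=TA_0\cup T^{j+1}A_1,\qquad j\ge1.$$
Every piece has length at most $|K_0|/G$, so each of these two arcs contains exactly one end of $K_0$.

Label each end of a piece by the length of the piece times the limit of $h$ at that end from inside. Labels are preserved when a single piece is mapped onto a component. So $A_0$ and $A_1$ carry the same pair of labels $\mu\ge\mu'$. Put $\kappa=\mu/\mu'$. Let $T^{j+1}A_1$ contain the end of $K_0$ that belongs to $A_k$. Computing $e_k$ and $e_{1-k}$ in two ways gives
$$B^{j+1}l_1/l_k\in\{1,\kappa^{\pm1}\},\qquad Bl_0/l_{1-k}\in\{1,\kappa^{\pm1}\}.$$
For $k=1$ these numbers are $B^{j+1}$ and $B$, which is impossible. For $k=0$ they are $B^jG$ and $B^2/G$, so $\kappa=B^jG$ and $G=B^2$. It follows that $TA_0=A_1$, that $l_0$ has label $\mu'$, and that the end of $A_1$ sent to $l_0$ by $T^{j+1}$ has label $\mu$. Thus the end $0$ of $A_0$ has label $\mu$.

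If $T$ is increasing, then $1-l_1=T(0)$ has label $\mu$, and so has $1$. This contradicts $\mu\ne\mu'$. So $T$ is decreasing, and $T(x)\equiv-Bx$. Now $1-l_1=Tl_0$ has label $\mu'$, so $1$ has label $\mu$. Hence $S(0)=T(1)$, which is the left end of $K_1$, and $S(x)\equiv B^2x-B$. In particular
$$T^2(1)=(B-1)^2\ne B(B-1)=S(1).$$
If $j\ge2$, comparing lengths of light components gives $T^2A_1=SA_1$, so their right ends $T^2(1)$ and $S(1)$ agree, a contradiction. If $j=1$, then $S(1)\in K_0$, $l_0=(B-1)^2$ and $l_1=B(B-1)^2$. But $B^2<2$ gives $l_0<S(1)<1-l_1$, a contradiction.

Therefore $B=G$, and $S=\iota\circ T$ for an isometry $\iota\ne\mathrm{id}$ of $\T$ that preserves $\nu$. It preserves $K_0$, so it is a reflection, $e_0=e_1$, and we may assume that $T$ is increasing. We must show that $\iota p_T=q_T$. The left end of $K_*$ lies in $T^{i+1}A_0$, since otherwise $e_1=B^{-j-1-m}e_1$. Similarly its right end lies in $T^{j+1}A_1$. If there is no light component, then $K_*$ is the arc from $p_T$ to $q_T$, and $\iota$ preserves it, as required.

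Suppose $\iota$ moves a light component. It then exchanges an image of $A_0$ with an image of $A_1$. Comparing labels gives $l_0e_0=l_1e_1$, so $l_0=l_1$. A reflection preserves at most two components, and one of them is $K_0$. So $\iota$ exchanges the two shortest light components $TA_0$ and $TA_1$, and again $\iota p_T=q_T$.

In the remaining case $K$ consists of $K_0$ and one light component, say $TA_0$, whose symmetry gives $h(0+)=e_0=e_1$. At the left end of $K_0$ we cannot have $Be_1=e_1/B$. So this end is the image of both $p_T$ and $1-l_1$, and $B=1/B+1$. Then $p_T=1-l_1-1/B$ and $l_0=q_T\equiv p_T+B\equiv-l_1$, contrary to $0<l_0+l_1<1$.
\end{proof}

When $K=\T$ we have $\inf h>0$, and we can define the \emph{logarithmic jump}
$$r(z)=\log\frac{h(z+)}{h(z-)},\qquad z\in\T.$$
It has the sign of $J(z)$, and $\sum_z|r(z)|<\infty$. Let $E$ be the set where $|r|$ is largest, and let $Q^*\subset Q$ be the set where $r$ is smallest. Both are finite and non-empty.

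For $s<2$, let $I$ be the open arc from $p$ to $q$, let $N$ be the open arc from $q$ to $p$, and put $M=(1-1/s,1/s)$. Points of $I$ have two preimages, at distance $1/s$. Points of $N$ have one, and $F^{-1}N=M$. Thus
\begin{equation}\label{eq:single}
sJ(Fx)=\eps J(x)\quad\text{and}\quad r(Fx)=\eps r(x)\qquad\text{for }x\in M.
\end{equation}
For $s>2$ every ordinary point has at least two preimages, and we put $M=\emptyset$. Always $M_S\subset M_T$.

\begin{proposition}[Maximum principle]\label{prop:max}
Let $K=\T$. If $z$ is ordinary, then $e^{r(z)}$ is a convex combination, with positive coefficients, of the numbers $e^{\eps r(x)}$, $x\in F^{-1}z$. Consequently $E$ contains a head of $F$. If $F$ is increasing, then $q\in Q^*$ and $F^{-1}(Q^*\setminus\{q\})\subset Q^*$.
\end{proposition}
\begin{proof}
We have $s\,h(z\pm)=\sum_{Fx=z}h(x\pm)$, with the two sides of $x$ exchanged if $\eps=-1$. Dividing gives the first assertion. So $E$ contains all preimages of its ordinary points, and the same holds for $Q^*$ when $\eps=1$. If such a set $A$ contained no head, \eqref{eq:jump} would give $s\,w(A)\le w(A)$.
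\end{proof}

Decreasing maps need a closer look.

\begin{proposition}\label{prop:dec}
Let $K=\T$ and let $F$ be decreasing. Put $\lambda=s(1-p)$ and $D=Q^*\setminus\{q,Fp\}$.

{\rm(i)} If $s<2$, then $M\cap N=\emptyset$, $p,q\notin M$, $Fp=\lambda(1-1/s)$, and
\begin{equation}\label{eq:lambda}
\lambda\le s^2-s-1\ \text{ if }\lambda<1,\qquad\lambda\le s^2-1\ \text{ if }\lambda\ge1.
\end{equation}
In particular $s\ge\sqrt2$.

{\rm(ii)} If $D\ne\emptyset$, then $s<2$, the points $q$ and $Fp$ are distinct elements of $Q^*$, $F^2(Q^*)=D\subset N$, and $Q^*\cap M=\emptyset$.

{\rm(iii)} If $s<2$, then $E\subset\{p,q\}$.
\end{proposition}
\begin{proof}
(i) If $x$ and $Fx$ both lie in $M$, the decreasing affine branch through $x$ has a fixed point $x_*$ between them. Then $x_*\in M$ is its own only preimage, so $h(x_*+)+h(x_*-)=0$, which is impossible. Hence $M\cap N=\emptyset$, and the ends $p,q$ of $N$ are not in $M$. The arc $N$ has length $2-s$ and ends at $p$. If $\lambda<1$, then $p>1-1/s$, so $p-(2-s)\ge1/s$. If $\lambda\ge1$, then $p\le1-1/s$, so $p-(2-s)\ge1/s-1$. This is \eqref{eq:lambda}. The formula for $Fp$ follows from $Fp\equiv p+\lambda$.

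We also note that for $s<2$ there is no orbit $\{x,x'\}$ of period two, since it would satisfy $(s-1)(x-x')\in\Z$.

(ii) Let $\Lambda=-\min r$. By Proposition \ref{prop:max}, $r\le\Lambda$ away from $p$. The preimages of a point of $D$ differ from $p$, so they all have $r=\Lambda$. They are ordinary, and so their preimages lie in $Q^*$. Thus
$$F^{-2}D\subset Q^*,\qquad\#Q^*\le\#D+2.$$
If $s>2$, then $4\#D\le\#D+2$, so $D=\emptyset$. Hence $s<2$. By (i), every $y\in D$ has at least two $F^2$-preimages. None of them is $y$, because $y$ is not fixed and has no orbit of period two. There are two possibilities:
\begin{itemize}
\item $D$ is one point, and its $F^2$-preimages are $q$ and $Fp$;
\item $D$ consists of two points exchanged by $F^2$, and each has exactly one more $F^2$-preimage, which is $q$ for one and $Fp$ for the other.
\end{itemize}
So $F^2(Q^*)=D$, and each $y\in D$ has exactly two $F^2$-preimages. Both lie in $M$ if $y\in I$, and neither does if $y\in N$. Since $q\notin M$, the point $F^2q$ lies in $N$. It is therefore outside $M$, and so $F^4q\in N$ as well. Hence $D\subset N$ and $Q^*\cap M=\emptyset$.

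(iii) Suppose not. After mirroring, $Q^*\subset E$ and $Q^*\ne\{q\}$. By (ii), $y=Fp$ lies in $Q^*\setminus\{q\}$. Since $p\notin M$, the point $y$ has a second preimage $x$, and $p,x\in E\cap P$. The preimages of $x$ lie in $Q^*$, so $y\in F^2(Q^*)$. By (ii) this forces $D=\emptyset$, that is, $Q^*=\{q,y\}$. The same argument now applies to the mirror image. It shows that $E\cap P=\{p,x\}$ and that $x$ has two preimages in $Q^*$. So $Fy=x$ and $Fx=y$, which is impossible.
\end{proof}

The next two propositions settle the case of equal moduli.

\begin{proposition}\label{prop:equal}
If $B=G$, then the maps have the same heads.
\end{proposition}
\begin{proof}
By Propositions \ref{prop:weight}(iv) and \ref{prop:gap} we may assume $B<2$ and $K=\T$. If one map is decreasing, Propositions \ref{prop:max} and \ref{prop:dec}(iii) give a common head, and then both heads agree. If both maps are increasing, then $h$ is invariant under a non-trivial rotation. Up to null sets,
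$$\{h>B^{-1}\operatorname{ess\,sup}h\}\subset I_T,\qquad\{h<2B^{-1}\operatorname{ess\,inf}h\}\subset N_T.$$
Both sets have positive measure and are invariant under the rotation, so neither fits in an arc of length $1/2$. This contradicts $|I_T|+|N_T|=1$.
\end{proof}

\begin{proposition}\label{prop:sym}
If $B=G$, then Theorem \ref{main}{\rm(i)} holds.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:equal} we may take $T=T_{B,p}$ and $S=\iota\circ T$, where $\iota(x)\equiv c-x$ and $c=p+q$. Then $\iota$ preserves $\nu$. Put $x_n=T^np$ and $y_n=T^nq$. If $c\equiv0$, then $T$ commutes with $\iota$ away from $0$, so $y_n=\iota x_n$ until the two orbits meet. We therefore assume $c\not\equiv0$.

Suppose $K\ne\T$. Since $\iota K_0=K_0$, we have $l_0\ne l_1$. By Proposition \ref{prop:gap} and its proof, there is no light component and $K_*$ is the arc from $p$ to $q$. Rescale $K_0$ to $[0,1]$. The return map $T^{m+1}$ becomes $x\mapsto s(x-t)\pmod1$, where $s=B^{m+1}$, $t=l_1/|K_0|$, and $st,s(1-t)$ are different numbers in $(0,1]$. In particular $s<2$. Its density is symmetric about $1/2$, so it is also invariant under $x\mapsto-s(x-t)\pmod1$. Proposition \ref{prop:equal} gives $st\equiv s(1-t)$, a contradiction. Hence $K=\T$.

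As in \cite[Lemma 2.4]{DPS}, follow the orbit of $p$ until it leaves $P$ or repeats. The rest of $P$ is fed only by itself, so it is empty by \eqref{eq:feed}. The same holds for $Q=\iota P$. Thus $P=\{x_n:n<k\}$ and $Q=\{y_n:n<k\}$, where $k=\#P\le\infty$.

It suffices to prove $\iota x_n=y_n$ for $n<k$. Indeed, if $k<\infty$, then \eqref{eq:jump} shows that $\delta_{x_k}-\delta_{y_k}$ changes sign under $\iota_*$, and that $x_k\in Z$ unless $x_k=y_k$. So either $x_k=y_k$, or $\{x_k,y_k\}$ is one of the earlier pairs.

For $l<k$, the points $x_n$ with $l<n<k$ are fed only by $P_l=\{x_n:l\le n<k\}$. By \eqref{eq:feed}, $w(x_l)\ge(1-1/B)w(P_l)$. By the proof of Proposition \ref{prop:max}, $x_l$ maximizes $r$ on $P_l$. The same applies to $Q$. If $B>2$, the weights decrease strictly along both lists, and we are done.

Let $B<2$. It is enough to show that $r$ is injective on $P$. Proposition \ref{prop:dec}(i), applied to $S$, gives $M\cap N=\emptyset$. A level set $X$ of $r$ in $Z$ is a finite block of consecutive points in one of the lists. Every point of $X$ except the first has all its preimages in $X$. So, besides the first point, $X$ has at most one point $z$ outside $N$. If $z$ exists, the last point of $X$ maps to it. Since $M\cap N=\emptyset$, the period of $z$ is then $1$ or $2$, and $z$ is reached from the first point in $i\in\{1,2\}$ steps. Note that $T$ has at most one fixed point, as $B<2$.

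Suppose $\#X\ge2$. If $X\cap N=\emptyset$, then $X$ and $\iota X$ both contain fixed points, which is impossible. So $X$ meets $N$, and hence meets $M$. For $x\in X\cap M$, the identity $\iota Tx=T(1-x)$ and \eqref{eq:single} show that $1-x\in\iota X$ and $w(1-x)=w(x)$. Hence $x$ and $\iota(1-x)\equiv x+c$ are two points of $X\setminus N$ with equal weights.

It follows that $X$ and $\iota X$ both contain a periodic point. Exchanging them if necessary, we may assume that $z\in X$ has period $2$. Then $z\in M$, the first point of $X$ is $x\equiv z+c$, and \eqref{eq:jump} at $z$ gives $1=B^{-i}+B^{-2}$.

If $i=2$, then $B=\sqrt2$ and $|M|+|N|=1$, which forces $c\equiv0$. If $i=1$, then $B^2=B+1$. The point $z$ lies between its preimages $x$ and $d=Tz$, and $(B+1)(z-d)\in\Z$. So $|z-d|=B^{-2}$ and $|x-z|=B^{-3}$. Therefore
$$B(2z-1)\equiv Tz-T(1-z)\equiv2d-c\equiv2z\pm(2B^{-2}+B^{-3})\equiv2z-1.$$
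This gives $z=1/2=1-z\in X\cap\iota X$, a contradiction.
\end{proof}

It remains to consider different heads.

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is Proposition \ref{prop:suff}. By Propositions \ref{prop:same}, \ref{prop:gap} and \ref{prop:sym}, we may assume that $B<G$, $K=\T$ and $(p_T,q_T)\ne(p_S,q_S)$. Then
\begin{equation}\label{eq:BG}
(B-1)(G-1)\le1\qquad\text{and}\qquad B<2.
\end{equation}
We show that (iv) holds, up to mirror images.

\medskip
\emph{Case 1: both maps are increasing.} This case is excluded in \cite{DPS}. We give a short proof, which compares the two largest weights as in \cite{HW}.

After mirroring, $q_T\ne q_S$. Both lie in $Q^*$, so $k=\#Q^*\ge2$. For each map, the $k-1$ ordinary points of $Q^*$ have all their preimages in $Q^*$. So at most one has two preimages, and the others have one. Suppose one has two $T$-preimages. Then exactly $k-2$ points of $Q^*$ lie in $M_T\supset M_S$, and $S$ must identify the same two remaining points. Their distance would be both $1/B$ and $1/G$, which is absurd.

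Hence $Q^*=\{x_1,\dots,x_k\}$, where $x_1=q_T$, $x_{n+1}=Tx_n$ and $w(x_{n+1})=w(x_n)/B$. Since $Gw(x_2)>w(x_1)$, neither $x_1$ nor $x_2$ can be an ordinary point of $S$ with a single preimage. So $x_1$ has two $S$-preimages and $x_2=q_S$. Put $\eta=1-x_1$. As $x_1\in M_T$,
$$x_2-x_1\in\{-B\eta,\,1-B\eta\},\qquad Sx_1\equiv x_2-G\eta.$$

If $k\ge3$, the weights force $Sx_1=x_3\in N_S$ and $G=B^2$. Then $B(x_2-x_1)\equiv x_3-x_2\equiv-B^2\eta$, so $x_2=x_1-B\eta<x_1$. Since $T:M_T\to N_T$ preserves order, the cyclic order is $x_1,x_3,x_2$. The arc $N_S$ starts at $x_2$ and contains $x_3$, so it contains $x_1$. But $x_1$ has two $S$-preimages.

If $k=2$, then $Sx_1=Sx_2=x_1$, so $G=1+1/B$ and $|x_2-x_1|=1/G$. The case $x_2>x_1$ would give $\eta>1/G$ and $B\eta=1-1/G$, whence $G>B+1$, which is false. So $\eta=1/(BG)=1/(B+1)$. Now $Sx_1=x_1$ requires $(B+G)/(B+1)\in\Z$, but this number lies in $(1,2)$.

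\medskip
\emph{Case 2: $T$ is increasing, $S$ is decreasing, and $G>2$.} The heads of $S$ have weight greater than $1/2$. By \eqref{eq:feed}, a head of $S$ that is ordinary for $T$ is fixed by $T$. As $T$ has at most one fixed point, after mirroring we have $p_T=p_S=p$ and $Ty=y$, where $y=q_S\ne q_T$. Thus $1-p=(B-1)y$.

Since $q_T\in Q^*$, Proposition \ref{prop:dec}(ii) gives $q_T=Sp$, that is, $G(B-1)y\equiv B$. By \eqref{eq:BG}, $0<G(B-1)y<B$. So $y=1/G\in[1-1/B,1/B)$. But $T(1-1/B)=q_T$, and by \eqref{eq:single} no point of $Z\cap M_T$ is fixed. This is a contradiction.

\medskip
In the remaining cases one of the maps is decreasing with $s<2$. By Propositions \ref{prop:max} and \ref{prop:dec}(iii) the maps have a common head. After mirroring,
$$p_T=p_S=p,\qquad q_T\ne q_S.$$

\emph{Case 3: $T$ is increasing, $S$ is decreasing, and $G<2$.} Here $q_T\in Q^*\cap I_S$, so $q_T=Sp$ by Proposition \ref{prop:dec}(ii). Thus $\lambda=G(1-p)\in\{B-1,B\}$ and $q_T=\lambda(1-1/G)$. The point $x=(G-1)/B$ lies in $M_T$ and satisfies $Tx=q_S$. Hence $x\in Q$ and $w(x)=Bw(q_S)$.

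Suppose $x\ne q_T$. Proposition \ref{prop:weight} gives $B(1-1/G)\le w(x)\le G^{-2}$, so $BG(G-1)\le1$. Then \eqref{eq:lambda} forces $\lambda=B$, and $q_T=B(G-1)/G\in M_S$. By Proposition \ref{prop:dec}(ii), $Q^*\subset\{q_S,q_T\}$. But $Tq_T\in Q^*\cap N_T$ by \eqref{eq:single}. So $Tq_T=q_S$ and $x=q_T$ after all.

The equality $x=q_T$ means $B\lambda=G$. Hence $\lambda=B$, $G=B^2$, $p=1-1/B$ and $Tp=q_T$. Applying \eqref{eq:feed} to $T$ and then to $S$, we get $P=\{p\}$ and $Q=\{q_T,q_S\}$. So $w(q_T)=B/(B+1)$. The equation for $S$ at $q_T$ is
$$Gw(q_T)=1-w(Q\cap S^{-1}q_T).$$
The right side is either $1$ or at most $w(q_T)$, so it is $1$, and $B^3=B+1$. The maps are the mirror images of the first two maps in (iv).

\medskip
From now on $T$ is decreasing, and $\lambda=B(1-p)$. If $Tp\ne q_S$, then \eqref{eq:feed} gives $B(1-1/G)\le Bw(q_S)\le w(P\setminus\{p\})\le1/G$. Thus
\begin{equation}\label{eq:alt}
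Tp=q_S\qquad\text{or}\qquad B(G-1)\le1.
\end{equation}

\emph{Case 4: $T$ is decreasing and $G<2$.} Here $\{q_S\}\cup N_S\subset N_T$, while $q_T,Tp\notin N_T$. In particular $B(G-1)\le1$, so $B^2-1<B$.

Suppose $S$ is increasing. Then $q_S\in D_T$, so $\#Q^*\ge3$ and $Q^*\cap M_T=\emptyset$ by Proposition \ref{prop:dec}(ii). Every point of $Q^*\setminus\{q_S\}$ therefore has two $S$-preimages in $Q^*$. This gives $\#Q^*\le2$, a contradiction.

Suppose $S$ is decreasing. Proposition \ref{prop:dec}(ii) for $S$ gives $Q^*\subset\{Sp\}\cup N_T$. The same proposition for $T$ then gives $D_T=\emptyset$, so $Sp\in\{q_T,Tp\}$. As $0<(G-B)(1-p)<1$, we have $Sp\ne Tp$. Hence $G(1-p)\equiv B$. By \eqref{eq:lambda}, $1\le\lambda\le B^2-1$. So $G(1-p)=B$ and $B^2/G\le B^2-1$. This yields $1\le(G-1)(B^2-1)<B(G-1)$, a contradiction.

\medskip
\emph{Case 5: $T$ is decreasing and $G>2$.} Proposition \ref{prop:weight} gives
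$$G-1\le b\le1+Bw(q_T)\le1+B/G,$$
so $G<3$. By \eqref{eq:alt}, $q_S=Tp=\lambda(1-1/B)$, and so $\lambda\in\{G-2,G-1\}$. Since $B\ge\sqrt2$, we have $w(q_T)\ge1-1/B>G^{-2}$. By Proposition \ref{prop:weight}(ii), $q_T=Sq_S$ if $S$ is increasing, and $q_T=Sp$ otherwise. That is, $t\equiv B$, where
$$t=\frac{G\lambda(B-1)}B\quad(S\text{ increasing}),\qquad t=\frac{G\lambda}B\quad(S\text{ decreasing}).$$

If $\lambda=G-2$, then \eqref{eq:lambda} and \eqref{eq:BG} give $G-1\le B(B-1)\le B/(G-1)$. So $G\lambda\le B-1$ and $0<t<B-1$, which is impossible. Thus $\lambda=G-1$, and $G\le B^2$ by \eqref{eq:lambda}. Also $G<B+1$, because $\lambda\le B$ and $q_T\ne q_S$.

If $S$ is increasing, then $B-1<t\le G/B\le B$. So $t=B$, $G=B^2$ and $(B-1)(G-1)=1$. This gives $G=B^2=B+1$, a contradiction.

So $S$ is decreasing. Now $1<t<G<B+1$, whence $t=B$, that is, $G(G-1)=B^2$. Suppose $(B-1)(G-1)<1$. Then $q_S=(B-1)(G-1)/B\in M_T$. By \eqref{eq:single}, the point $y=Tq_S$ lies in $P\setminus\{p\}$, and $Gw(y)>w(q_S)>1/2$. By \eqref{eq:feed}, $Sq_S=y=Tq_S$. This is impossible, since $0<(G-B)(1-q_S)<1$.

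Therefore $(B-1)(G-1)=1$. Together with $G(G-1)=B^2$ this gives $B=\rho^2$, $G=\rho^3$ and $p=1-\rho^{-1}$. The maps are the mirror images of the last two maps in (iv).
\end{proof}

\end{document}
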